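\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{Lem}{Lemma}
\renewcommand{\theLem}{\Alph{Lem}}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\overline{d}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Partitioning a graph into cycles of prescribed lengths:\\ an Ore-type El-Zahar theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\sigma_2(G)$ for the least degree sum of a non-adjacent pair of vertices of $G$. Let $n_1,\dots,n_k\ge 3$ be integers whose sum $n$ is sufficiently large, and suppose that $q$ of them are odd. We prove that every graph $G$ of order $n$ with $\sigma_2(G)\ge n+\max\{q-1,0\}$ can be partitioned into cycles of lengths $n_1,\dots,n_k$. The bound is sharp for every choice of the lengths. This strengthens Abbasi's solution of El-Zahar's conjecture for large graphs, and it answers a question of Wang and Qian for large graphs. Moreover, the $i$-th cycle can be required to have at least $\alpha n_i^2-n_i$ chords, where $\alpha>0$ is an absolute constant.

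\medskip
\noindent\textit{Keywords}: El-Zahar's conjecture; 2-factors; Degree sum conditions; Chorded cycles\\
\textit{AMS Subject Classification}: 05C70, 05C38, 05C35
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $\delta(G)$ for the minimum degree of $G$. The least value of $d(u)+d(v)$ over distinct non-adjacent vertices $u,v$ is denoted by $\sigma_2(G)$; it is infinite for complete graphs. The words ``disjoint'' and ``partition'' refer to vertices. A \emph{chord} of a cycle is an edge that has both ends on the cycle but does not belong to it.

A graph of order $n\ge3$ has a Hamilton cycle if $\delta\ge n/2$ (Dirac \cite{Dirac}), and more generally if $\sigma_2\ge n$ (Ore \cite{Ore}). Much work has gone into finding out which other partitions into cycles are forced by conditions of this kind; see the survey \cite{CY}. Under Ore's condition, one can prescribe the number of cycles.

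\begin{Thm}[Brandt et al.~\cite{BCFGL}]\label{thm:B}
Every graph of order $n\ge 4k-1$ with $\sigma_2\ge n$ has a partition into $k$ cycles.
\end{Thm}

Chiba, Jiang and Yan showed that one can also ask for chords.

\begin{Thm}[Chiba, Jiang and Yan \cite{CJY}]\label{thm:CJY}
Let $k,c\ge1$. Every graph of order $n\ge 8k^2c+10kc-4k+2c+1$ with $\sigma_2\ge n$ has a partition into $k$ cycles with at least $c$ chords each.
\end{Thm}

Neither theorem controls the lengths of the cycles. For the minimum degree, the problem of prescribing all lengths is the subject of the following conjecture from 1984.

\begin{Conj}[El-Zahar \cite{EZ}]\label{conj}
Let $n_1,\dots,n_k\ge3$. Every graph of order $n_1+\dots+n_k$ with $\delta\ge\sum_i\lceil n_i/2\rceil$ has a partition into cycles of lengths $n_1,\dots,n_k$.
\end{Conj}

El-Zahar proved the case $k=2$. The case of triangles is due to Corr\'adi and Hajnal \cite{CH}, and that of quadrilaterals to H.~Wang \cite{W10}. Abbasi \cite{Abbasi} proved the conjecture for all sufficiently large graphs in his thesis.

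Less is known for degree sums. The case of triangles is settled, and we shall use it.

\begin{Thm}[Enomoto \cite{Enomoto}, H.~Wang \cite{W99}]\label{thm:EW}
Every graph of order $3k$ with $\sigma_2\ge 4k-1$ has a partition into $k$ triangles.
\end{Thm}

Kostochka and Yu \cite{KY} proved that $\sigma_2\ge 4n/3-1$ suffices for every choice of lengths. Zhang, Wu and Yan \cite{ZWY} treated certain mixtures of triangles and quadrilaterals. For two cycles, Yan, Zhang, Ren and Cai \cite{YZRC} showed that $\sigma_2\ge n+4$ suffices. M.~Wang and Qian \cite{WQ} lowered this to $n+2$ and asked whether $n+1$ is enough when one of the lengths is even. With an error term $o(n)$ in the degree sum, the case of cycles of one fixed length follows from a theorem of K\"uhn, Osthus and Treglown \cite{KOT}, and the case of even cycles from a theorem of Knox and Treglown \cite{KT}.

We determine the exact threshold for all choices of lengths in large graphs, and we obtain many chords at the same time.

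\begin{thm}\label{thm:main}
There are constants $n_0$ and $\alpha>0$ with the following property. Let $n_1,\dots,n_k\ge3$ be integers with sum $n\ge n_0$, and let $q$ be the number of odd $n_i$. If $G$ is a graph of order $n$ with
\[
\sigma_2(G)\ge n+\max\{q-1,0\},
\]
then $G$ has a partition into cycles $C_1,\dots,C_k$ such that $C_i$ has length $n_i$ and at least $\alpha n_i^2-n_i$ chords.
\end{thm}

The degree condition is sharp for every $(n_1,\dots,n_k)$. If $q\ge1$, join an independent set of size $(n-q)/2+1$ completely to a clique on the remaining vertices. This graph has $\sigma_2=n+q-2$, and its independence number exceeds that of the required union of cycles. If $q=0$, attach a pendant vertex to $K_{n-1}$.

Since $\sum_i\lceil n_i/2\rceil=(n+q)/2$, Theorem~\ref{thm:main} contains Abbasi's theorem, which our proof does not use. It also shows that, in a large graph, Ore's condition itself allows us to prescribe the lengths in Theorem~\ref{thm:B}, provided that at most one of them is odd. In particular, the question of Wang and Qian has a positive answer for large $n$, even with $n$ in place of $n+1$. We also obtain the conclusion of Theorem~\ref{thm:CJY} under an order condition of the right magnitude.

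\begin{cor}\label{cor}
There is a constant $C$ such that, for all $k,c\ge1$, every graph of order $n\ge Ck\sqrt c$ with $\sigma_2\ge n$ has a partition into $k$ cycles with at least $c$ chords each.
\end{cor}

Section~\ref{sec:lem} contains the lemmas, among them a completion lemma and an almost perfect tiling lemma. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, distinguishing graphs with a sparse cut, graphs with a large sparse set, and all other graphs. For the last class we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Section~\ref{sec:rem} discusses what remains open.

\section{Lemmas}\label{sec:lem}

For $X\subseteq V(G)$, let $d_X(v)$ and $\nd_X(v)$ be the numbers of neighbors and of non-neighbors of $v$ in $X\setminus\{v\}$. We write $e(X)$ for the number of edges spanned by $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X,Y$. A \emph{cherry} is a path on three vertices. The notation $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$.

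In Lemmas~\ref{lem:basic} and~\ref{lem:sparse} and in Section~\ref{sec:proof}, $G$ is as in Theorem~\ref{thm:main}, $V=V(G)$, and $H$ is the disjoint union of cycles of lengths $n_1,\dots,n_k$. Put
\[
r=\sum_i\lfloor n_i/2\rfloor=\frac{n-q}{2}.
\]
Then $q\le n/3\le r\le n/2$ and $\sigma_2(G)\ge 2(n-r)-1$. Call a vertex \emph{high} if its degree is at least $n-r$, and \emph{low} otherwise.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\upshape(i)]
\item The low vertices form a clique, and there are at least $r$ high vertices.
\item Two non-adjacent vertices have at least $\max\{q+1,2\}$ common neighbors. Two high vertices have at least $q$.
\item $H$ has at most $r-q$ cycles that are not triangles, and these contain at least $2(r-q)$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Two low vertices have degree sum at most $2(n-r)-2$, so they are adjacent. A low vertex has at least $r$ non-neighbors, and these are high. This gives (i), and (ii) is immediate from the degrees. For (iii), a triangle contributes $0$ to $r-q$, while a cycle of length $\ell\ge4$ contributes between $1$ and $\ell/2$.
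\end{proof}

\begin{lem}\label{lem:sparse}
Let $1/n\ll\nu<1$, and let $S$ be a set of $r$ vertices with $e(S)\le\nu n^2$. Then at most $4\sqrt\nu n^2$ pairs between $S$ and $V\setminus S$ are non-adjacent. Moreover, every vertex $v$ satisfies $\nd_S(v)\le2\sqrt\nu n$ or $d(v)\ge n-r-2\sqrt\nu n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(i), $S$ has at most $2\sqrt\nu n$ low vertices. A high vertex $v\in S$ has $\nd_{V\setminus S}(v)\le d_S(v)$. Summing gives the first assertion. All but at most $2\sqrt\nu n$ vertices of $S$ have at most $\sqrt\nu n$ neighbors in $S$, and hence degree at most $n-r+\sqrt\nu n$. A vertex non-adjacent to one of them has degree at least $n-r-\sqrt\nu n-1$.
\end{proof}

\begin{lem}\label{lem:match}
Let $F$ be a graph and $Y\subseteq V(F)$ with $|Y|\ge2m$. If $d_F(u)+d_F(v)\ge2m-1$ for all distinct non-adjacent $u,v\in Y$, then $F$ has a matching of $m$ edges, each of which meets $Y$.
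\end{lem}

\begin{proof}
Take a largest matching $M$ whose edges meet $Y$, and suppose $|M|<m$. Two vertices $u,v\in Y$ are uncovered, and all their neighbors are covered. So they are non-adjacent and send at least three edges to some edge of $M$. That edge can be replaced by two edges, one at $u$ and one at $v$, a contradiction.
\end{proof}

The first part of the next proof is a switching argument in the manner of Sauer and Spencer \cite{SS}. The second part produces chords.

\begin{lem}\label{lem:complete}
Let $1/n\ll\tau<1$. Let $G$ and $H$ be graphs on the same set of $n$ vertices, where $H$ is $2$-regular, and let $U_1,\dots,U_m$ be disjoint vertex sets. Call their vertices \emph{free} and all other vertices \emph{fixed}. Let $W_i$ consist of the fixed vertices of $N_H(U_i)$ and of all sets $U_j$ that meet $N_H(U_i)$. Suppose that
\begin{enumerate}[\upshape(i)]
\item every edge of $H$ with two fixed ends is an edge of $G$;
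\item for each $x\in U_i$, at least $\tau n$ vertices of $U_i$ are adjacent in $G$ to all fixed $H$-neighbors of $x$;
\item each vertex of $U_i$ has at most $\tau n/10$ non-neighbors in $W_i$, in the graph $G$.
\end{enumerate}
Then $H$ has an embedding in $G$ such that the image of each cycle with $f$ free vertices spans at least $10^{-6}\tau^6f^2$ edges.
\end{lem}

\begin{proof}
Among the permutations that preserve each $U_i$ and move no fixed vertex, let $\pi$ map as many edges of $H$ as possible to edges of $G$. For $x\in U_i$, let $S(x)$ be the set of $y\in U_i$, neither equal nor adjacent in $H$ to $x$, such that $\pi(y)$ is adjacent to the images of both $H$-neighbors of $x$, and $\pi(x)$ is adjacent to the images of both $H$-neighbors of $y$. By (ii) and (iii), the first adjacency requirement holds for at least $\tau n-2(\tau n/10+1)$ vertices $y\in U_i$. By (iii), the second fails for at most $2(\tau n/10+1)$. Hence $|S(x)|\ge\tau n/2$.

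If we exchange the images of $x$ and $y\in S(x)$, then all edges of $H$ at $x$ and $y$ are mapped to edges of $G$, and no other edge is affected. By (i) and the choice of $\pi$, it follows that $\pi$ is an embedding.

Put $\omega=\tau^2/100$. In each cycle $C$ of $H$, with $f$ free vertices, choose an independent set $Z_C$ of $\lfloor\omega f\rfloor$ free vertices. Let $Z=\bigcup_C Z_C$ and $g_C(y)=|\{x\in Z_C:y\in S(x)\}|$. For each $x\in Z$ in turn, say $x\in Z_C$, choose $y_x\in S(x)$ at distance at least $2$ in $H$ from $Z$ and from the earlier choices, with $g_C(y_x)$ as large as possible. At most $6\omega n$ vertices are excluded, so the Cauchy--Schwarz inequality gives
\[
\sum_{x\in Z_C}g_C(y_x)\ge\frac1n\sum_y g_C(y)^2-6\omega|Z_C|^2\ge\Big(\frac{\tau^2}4-6\omega\Big)|Z_C|^2\ge\frac{\tau^2}{6}|Z_C|^2 .
\]
Exchange the images of $x$ and $y_x$ for all $x\in Z$. The vertices involved form an independent set of $H$, so we still have an embedding. The new image of $x\in Z_C$ is adjacent to the images of at least $g_C(y_x)$ successors on $C$ of vertices of $Z_C$. If $\omega f\ge1$, this gives at least $\tau^2\omega^2f^2/24$ edges. Otherwise $C$ itself has at least $f\ge\omega f^2$ edges.
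\end{proof}

When we apply Lemma~\ref{lem:complete}, $G$ is divided into parts and $H$ is colored, not necessarily properly, with color classes of the same sizes as the parts. We identify $V(H)$ with $V(G)$ by a bijection that respects the colors and extends the partial embedding constructed so far. The vertices already embedded are fixed, and the sets $U_i$ are what remains of the parts. To \emph{scatter} some vertices of $G$ means to assign them to vertices of $H$ of the appropriate colors, at distance at least $3$ from each other and from all vertices embedded earlier.

For the last lemma we need the degree form of Szemer\'edi's regularity lemma together with the embedding lemma, which we state in combined form.

\begin{Lem}[see \cite{KS}]\label{lem:reg}
For all $d>0$ and $h,m_0\ge1$ there is $m_1$ such that the following holds for every sufficiently large graph $G$, of order $n$, and every $Q\subseteq V(G)$. There are disjoint sets $V_1,\dots,V_m$ of equal size, each contained in $Q$ or disjoint from $Q$, and a graph $R$ on $\{1,\dots,m\}$, where $m_0\le m\le m_1$, such that
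\begin{enumerate}[\upshape(i)]
\item the sets $V_i$ cover all but at most $dn$ vertices;
\item each vertex of $V_i$ has at most $3dn$ neighbors outside $\bigcup_{j\in N_R(i)}V_j$;
\item if $\psi$ is a homomorphism to $R$ from a graph $F$ of order at most $h$, and $V_i'\subseteq V_i$ with $|V_i'|\ge d|V_i|$ for all $i$, then $G$ has a copy of $F$ with each $x\in V(F)$ in $V'_{\psi(x)}$.
\end{enumerate}
\end{Lem}

The following lemma is a stability variant of Koml\'os's tiling theorem \cite{Komlos} for the graphs we need. The use of Farkas' lemma in tiling problems is standard (see, e.g., \cite{MS}). Loops at complete clusters are also used by Molla and Treglown \cite{MT}.

\begin{lem}\label{lem:tile}
Let $\theta\ll\gamma\ll1$ and $\xi>0$. Let $F$ be a graph with a proper $3$-coloring whose classes have sizes $\lambda|F|$, $\lambda|F|$ and $(1-2\lambda)|F|$, where $\lambda=1/2$ or $1/3\le\lambda\le1/2-\sqrt\theta$. Let $G$ be a graph whose order $n$ is sufficiently large in terms of $F,\theta,\gamma,\xi$. Suppose that the vertices of degree less than $(1-\lambda-\theta)n$ form a clique, and that every set of at least $(\lambda-\gamma)n$ vertices spans at least $\gamma n^2$ edges. Then $G$ has disjoint copies of $F$ covering all but at most $\xi n$ vertices.
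\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:reg} to the given clique $Q$, with $h=|F|$ and $1/m_0\ll d\ll\theta,\xi$. Add to $R$ a loop at every $i$ with $V_i\subseteq Q$. Since these sets are cliques, (iii) remains true. Put $\lambda'=\lambda+3\theta$ and $\kappa=\lambda-\gamma/3$. By (i) and (ii), a vertex of $R$ without a loop is adjacent to all but at most $(\lambda+2\theta)m$ vertices of $R$, and every set of at least $\kappa m-1$ vertices of $R$ spans an edge.

It suffices to give the homomorphisms $\psi:F\to R$ weights $x_\psi\ge0$ such that $\sum_\psi x_\psi|\psi^{-1}(i)|=1$ for all $i$. Indeed, we can then use (iii) to embed $\lfloor(1-d)x_\psi|V_1|\rfloor$ copies of $F$ according to each $\psi$, one after another.

Suppose that there are no such weights. By Farkas' lemma there are reals $w_1,\dots,w_m$ with negative sum such that $\sum_{x\in V(F)}w_{\psi(x)}\ge0$ for every $\psi$. Renumber so that $w_1\le\dots\le w_m$. The vertex $1$ has no loop, since otherwise the constant map would give a contradiction.

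We define three homomorphisms, each constant on the color classes. For $\psi_1$, map the first class to $1$ and the second to a neighbor of $1$ that is at most $\lambda'm$. For $\psi_2$, map these classes to the ends of an edge with both ends at most $\kappa m$. In either case, if the third class is nonempty, map it to one of the two chosen vertices if that vertex has a loop, and otherwise to a common neighbor that is at most $2\lambda'm$. For $\psi_3$, map the first class to $1$, and the other two to the ends of an edge spanned by the neighbors of $1$ that are at most $(\lambda'+\kappa)m$. There are at least $\kappa m$ such neighbors, so the edge exists.

Let $p=\gamma/4$. Choose $\psi$ from $\psi_1,\psi_2,\psi_3$ with probabilities $1-2p,p,p$, choose $x\in V(F)$ uniformly, and let $P(j)$ be the probability that $\psi(x)\le j$. Then
\[
P(j)\ge
\begin{cases}
\lambda-p\lambda\ge\kappa&\text{if }j\ge1,\\
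\lambda+p\lambda\ge\lambda'&\text{if }j\ge\kappa m,\\
2\lambda-p\lambda\ge\lambda'+\kappa&\text{if }j\ge\lambda'm,\\
2\lambda+p(1-2\lambda)\ge\min\{1,2\lambda'\}&\text{if }j\ge(\lambda'+\kappa)m,\\
1&\text{if }j\ge2\lambda'm.
\end{cases}
\]
Thus $P(j)\ge j/m$ for $1\le j\le m$. So the expectation of $w_{\psi(x)}$ is at most $\frac1m\sum_iw_i<0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an absolute constant $\gamma>0$ that is small enough for the arguments below. We take $\alpha$, and then $1/n_0$, small in terms of all other constants. Call an embedding of $H$ \emph{dense} if the image of each cycle of length $\ell$ spans at least $\alpha\ell^2$ edges. This requirement is automatic for $\ell\le1/\alpha$. We have to find a dense embedding. If $q=r$, then $H$ consists of triangles and Theorem~\ref{thm:EW} applies. So we assume that $q<r$.

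\bigskip
\case{Case 1.} \emph{$V$ has a partition $(A_0,B_0)$ with $e(A_0,B_0)<\gamma|A_0||B_0|$.}

\medskip
Let $\gamma\ll\eps\ll\tau\ll1$ and $|A_0|\le|B_0|$. Let $B_1$ be the set of $b\in B_0$ with $d_{A_0}(b)\le\sqrt\gamma|A_0|$, so that $|B_0\setminus B_1|\le\sqrt\gamma n$. More than half of the vertices of $A_0$ have at most $2\gamma n$ neighbors in $B_0$. Each $b\in B_1$ is non-adjacent to one of them, and the degree condition gives $\nd_{B_0}(b)+q\le2\sqrt\gamma n$.

Define the two \emph{sides} $A=\{v:d_{B_0}(v)<\tau n\}$ and $B=V\setminus A$. Then $B_1\subseteq B$ and $|A\triangle A_0|\le2\sqrt\gamma n$. Each $a\in A$ has a non-neighbor in $B_1$. Hence $d(a)\ge|A_0|-\sqrt\gamma n$, and so $\nd_A(a)\le d_{B_0}(a)+3\sqrt\gamma n$. Call a vertex \emph{typical} if it has at most $\eps n$ non-neighbors on its own side. The estimates above give the following.
\begin{enumerate}[(P1)]
\item $|B|\ge n/2-\eps n$, $q\le\eps n$, and at most $\eps n$ vertices are atypical.
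\item Every vertex of $B$ has at least $\tau n-2\eps n$ typical neighbors in $B$.
\item Every $a\in A$ has $d_B(a)\le2\tau n$ and $\nd_A(a)\le3\tau n$. If $|A|\le n/3$, then $A$ is a clique.
\end{enumerate}

\begin{claim}\label{cl:pre}
Let $(A^*,B^*)$ be a partition of $V(H)$ with $|A^*|=|A|$. Let $P$ be a set of at most $50$ vertices of $H$ containing the ends of all edges between $A^*$ and $B^*$. Suppose that $H[P]$ is embedded in $G$, with $P\cap A^*$ in $A$ and $P\cap B^*$ in $B$. Suppose also that whenever a vertex of $B^*\setminus P$ has both neighbors in $P$, one of them has a typical image. Then $H$ has a dense embedding.
\end{claim}

\begin{proof}
If $|A|\le n/3$, embed the rest of $A^*$ arbitrarily in the clique $A$. Scatter the unused atypical vertices. By (P1)--(P3), Lemma~\ref{lem:complete} applies with parameter $\tau/2$. Here we use that, for $|A|>n/3$, any two vertices of $A$ have at least $n/4$ common neighbors in $A$. In a cycle of length at least $500$, either a fifth of the vertices are free, or half of them lie in the clique $A$. So the embedding is dense.
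\end{proof}

List the vertices of $H$ cycle by cycle, going along each cycle, with the triangles last. Let $I_m$ be the set of the first $m$ vertices, where $m\le|A|+4$. By (P1), $I_m$ meets no triangle. We say that $m$ has \emph{type $0$} if $I_m$ is a union of cycles. Otherwise there is a unique \emph{split cycle} $u_1\dots u_iv_1\dots v_j$, with the $u$'s in $I_m$ and the $v$'s outside it. Then $i,j\ge1$ and $i+j\ge4$, and we say that $m$ has \emph{type $(i,j)$}.

A \emph{bridge} for $m$ is an embedding of $u_1,u_i$ in $A$ and of $v_1,v_j$, and possibly $v_2$, in $B$, which meets the requirements of Claim~\ref{cl:pre} on the split cycle. For type $0$ the bridge is empty. A \emph{square} is a $4$-cycle $aa'x'x$ with $a,a'\in A$ and $x,x'\in B$. We have the following bridges.
\begin{enumerate}[(B1)]
\item Two disjoint $A$--$B$ edges with typical ends in $B$ give a bridge if $i,j\ge3$.
\item A square gives a bridge if $i\ge2$ and $j=2$. If $x$ is typical, it gives a bridge whenever $i,j\ge2$.
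\end{enumerate}

To change $m$ we use two kinds of \emph{inserts}. An \emph{$A$-insert} is a cherry $axa'$ with $a,a'\in A$ and $x\in B$. It can be placed on three consecutive vertices of $I_m$, the middle one being transferred to $B^*$. A \emph{$B$-insert} is a $4$-cycle $axyx'$ with $a\in A$ and $x,y,x'\in B$, where $y$ is typical. It can be placed, as the path $x'axy$, on four consecutive vertices outside $I_m$, the second one being transferred to $A^*$. We place inserts at distance at least $3$ from each other and from the bridge. There is always room for four inserts outside $I_m$, and there is room inside $I_m$ if $|A|\ge200$. So Claim~\ref{cl:pre} shows that
\begin{quote}
$(\ast)$ it suffices to find $s$ $A$-inserts, $s'$ $B$-inserts and a bridge for $|A|+s-s'$, all disjoint, where $s+s'\le4$ and either $s=0$ or $|A|\ge200$.
\end{quote}

\case{Subcase 1.1.} \emph{At least $n/5$ typical vertices of $B$ have a neighbor in $A$.}

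Let $X$ be the bipartite graph between $A$ and the typical vertices of $B$. By (P3), we have $|A|\ge200$, and after the deletion of any $50$ vertices from $X$, at least $n/6$ vertices of $B$ remain non-isolated.

Suppose that $X$ has seven disjoint cherries. Four of them have their centers on the same side. They yield four disjoint inserts of the same kind, because two typical vertices of $B$ have many typical common neighbors in $B$. Among any five consecutive values of $m$, one has type $0$ or a type $(i,j)$ with $i,j\ge3$. So we finish by (B1) and $(\ast)$.

Otherwise, deleting at most $18$ vertices from $X$ leaves a matching of at least $n/6$ edges. Each of these edges forms a square with all but at most $4\tau n$ of the others. By (B2), we may therefore assume that $|A|$ has a type $(i,j)$ with $\min\{i,j\}=1$. Then both $|A|-1$ and $|A|+1$ have bridges avoiding any given insert. So we may also assume that there is no insert.

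Now every $b\in B$ has at most one neighbor in $A$. Comparing $b$ with a non-neighbor in $A$ gives $d_B(b)\ge|B|-2\tau n$. Hence any two vertices of $B$ have a typical common neighbor in $B$, and so every $a\in A$ has at most one neighbor in $B$. Thus $d(a)\le|A|$ and $d(b)\le|B|$ for all $a\in A$ and $b\in B$, and the degree condition forces equality. This means that $G$ consists of two cliques joined by a perfect matching. Then $\sigma_2(G)=n$, so $q\le1$; and $n$ is even, so $q=0$. Embedding the $i$-th cycle on the ends of $n_i/2$ matching edges gives a dense embedding.

\case{Subcase 1.2.} \emph{Fewer than $n/5$ typical vertices of $B$ have a neighbor in $A$.}

The set $Y$ of typical vertices of $B$ with no neighbor in $A$ has size at least $n/6$. By Lemma~\ref{lem:basic}(ii), any $a\in A$ and $y\in Y$ have two common neighbors in $B$, and so they lie in a $B$-insert. We also obtain bridges for all types $(i,j)$ with $j\ge3$. Take $a=a'$ if $i=1$, and take any edge $aa'$ in $A$ if $i\ge2$. Choose $y\in Y$ and distinct vertices $x\in N(a)\cap N(y)$ and $x'\in N(a')\cap N(y)$. Map $u_i,u_1,v_1,v_2,v_j$ to $a,a',x,y,x'$.

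So we may assume that $|A|$ has a type $(i,j)$ with $j\le2$. In particular $|A|\ge2$, and $G[A]$ has no isolated vertex by (P3). Observe that
\begin{equation}\label{eq:square}
\text{if some $x\in B$ has exactly one neighbor $a\in A$, then there is a square.}
\end{equation}
Indeed, take a neighbor $a'\in A$ of $a$. The non-adjacent vertices $x$ and $a'$ have a common neighbor other than $a$, and it lies in $B$.

Suppose that $j=1$, so that $i\ge3$. An $A$-insert would give a bridge, placed on $u_iv_1u_1$. If there is none, then the vertices of $A$ have disjoint neighborhoods in $B$. In this case \eqref{eq:square} gives a square, and a third vertex of $A$ gives a $B$-insert disjoint from it. Since $|A|-1$ has type $(i-1,2)$, we finish by (B2) and $(\ast)$.

Suppose that $j=2$. By (B2) we may assume that there is no square. By \eqref{eq:square}, the bipartite graph $X$ between $A$ and the vertices of $B$ with a neighbor in $A$ has minimum degree at least $2$.

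First let $|A|>n/3$. Take an $A$-insert $axa'$, and choose for every other vertex of $A$ a neighbor in $B\setminus\{x\}$. At most $4\tau n$ vertices of $B$ are adjacent to $a$ or $a'$. So two of the chosen vertices coincide, or one of them is adjacent to neither $a$ nor $a'$. Either way we get a second $A$-insert, disjoint from the first. Since $|A|+2$ has type $0$, we finish by $(\ast)$.

Now let $|A|\le n/3$, so that $A$ is a clique. If $X$ is disconnected, use one component for a $B$-insert and another for a bridge of type $(i-1,3)$, with different vertices of $Y$. If $i=2$ and $X$ has a $4$-cycle, map the split cycle onto it and apply Claim~\ref{cl:pre}. In the remaining cases $X$ is connected and $|A|\ge3$. Then $X$ has a path $a_1x_1a_2x_2a_3$ with $a_1,a_2,a_3\in A$. Otherwise all neighbors in $X$ of any vertex of $A$ would have the same two neighbors, and every component would have only two vertices in $A$.

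If $i\ge3$, place this path on the split cycle, put the other $i-3$ vertices of that cycle in $A^*$, and apply Claim~\ref{cl:pre}. If $i=2$, then $X$ has no $4$-cycle, and $|A|\ge6$ because $I_{|A|}$ contains a whole cycle. Take a further vertex $a_4\in A$. If $a_3$ and $a_4$ have a common neighbor $x\in B$, then $x\ne x_1$. We place $a_1x_1a_2$ and $a_3xa_4$ on two different cycles of $I_{|A|+2}$ and apply Claim~\ref{cl:pre}. If they have none, they lie in two disjoint $B$-inserts, and $|A|-2$ has type $0$. This completes Case~1.

\bigskip
\case{Case 2.} \emph{Some set $A_0$ of $r$ vertices has $e(A_0)<\gamma n^2$.}

\medskip
Let $B_0=V\setminus A_0$ and $\gamma\ll\eps\ll\eps'\ll\eps''\ll\eta\ll1$. We use repeatedly that, for any set $U$ of size $r+t$ and any distinct non-adjacent $u,v\in U$,
\begin{equation}\label{eq:inner}
d_U(u)+d_U(v)\ge2(n-r)-1-2(n-r-t)=2t-1 .
\end{equation}
By a \emph{standard coloring} of $H$ we mean a coloring with two colors $A,B$ in which even cycles have no monochromatic edge and each odd cycle has exactly one. If $t$ of these edges have color $A$, then $r+t$ vertices have color $A$.

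\case{Subcase 2.1.} $q\le\eta n$.

By Lemma~\ref{lem:sparse}, we have $\delta(G)\ge0.49n$, and all but at most $\eps n$ vertices have at most $\eps n$ non-neighbors on the other side of $(A_0,B_0)$. Call these vertices \emph{typical}. Each atypical vertex has at least $n/5$ neighbors in $A_0$ or in $B_0$; put it on the side opposite to such a set. Name the resulting sides $A,B$ so that $|A|\le|B|$. As long as $|A|<r$ and some vertex of $B$ has at least $n/50$ neighbors in $B$, move one such vertex to $A$ and regard it as atypical.

At the end, $|A|=r+t$ with $-\eps n\le t\le q/2$, and at most $2\eps n$ vertices are atypical. A typical vertex has at most $3\eps n$ non-neighbors on the other side, and every vertex has at least $n/60$ typical neighbors there.

Suppose that $t\ge0$. Since $|B|=r+q-t$, Lemma~\ref{lem:match} and \eqref{eq:inner} give matchings of $t$ edges in $A$ and $q-t$ edges in $B$, every edge having a typical end. Take a standard coloring with these numbers of monochromatic edges, and embed those edges on the matchings.

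Suppose that $t=-s<0$, and put $m=q+s$. Now $G[B]$ has maximum degree less than $n/50$. Hence any two vertices of $B$ have at least $0.4n$ common neighbors in $A$, and $B$ has at most $n/50+1$ low vertices. A high vertex of $B$ has at least $m$ neighbors in $B$. So after the deletion of any $3m$ or fewer vertices, $G[B]$ still has at least
\[
\frac m2\Big(|B|-\frac n{50}-1\Big)-\frac{3mn}{50}\ge\frac{m|B|}3
\]
edges. If $m\ge2$, this exceeds $|B|/2$, and we find $m$ disjoint cherries in $B$ greedily.

Assume first that $B$ has $m$ disjoint cherries. Take a standard coloring with all monochromatic edges in color $B$. Choose $s$ vertices of color $A$, at distance at least $5$ from each other and from these edges, and recolor them with $B$. The monochromatic edges now form $q$ single edges and $s$ cherries, and we embed them in the $m$ cherries of $B$.

If $B$ does not have $m$ disjoint cherries, then $q=0$, $s=1$, and $G[B]$ has maximum degree at most $1$. Since $\sigma_2(G)\ge n$ and $|A|=n/2-1$, the graph $G[B]$ is a perfect matching. Thus $n/2+1$ is even, so $4\nmid n$, and $H$ has a cycle of even length $\ell\ge6$. Color it $BBA\,BBA\,(BA)^{(\ell-6)/2}$, and color the other cycles properly. Embed the two monochromatic edges on edges of $G[B]$.

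In every case the color classes have sizes $|A|$ and $|B|$, and all monochromatic edges are embedded. Scatter the unused atypical vertices. At most $3\eta n$ vertices are now fixed. If a free vertex has two fixed neighbors, then either one of them is typical, or $t<0$ and both lie in $B$. So Lemma~\ref{lem:complete} applies with parameter $1/100$. At least a quarter of each cycle is free, so the embedding is dense.

\case{Subcase 2.2.} \emph{$q>\eta n$, and $B_0$ contains an independent set of size at least $r-\eps'n$.}

There is a set $S\subseteq B_0$ with $|S|=r$ and $e(S)\le\eps'n^2$. Consider the three parts $A_0$, $S$ and $B_0\setminus S$, of sizes $r,r,q$. By Lemma~\ref{lem:sparse}, applied to $A_0$ and to $S$, all but at most $\eps''n$ vertices have at most $\eps''n$ non-neighbors outside their own part. Call these vertices \emph{typical}. By the same lemma, every vertex either is adjacent to all but at most $\eps''n$ vertices of $A_0\cup S$, or has degree at least $r+q-\eps''n$. In both cases it has at least $\eta n/3$ neighbors in each of two parts. Move each atypical vertex to the remaining part, and call the new parts $V_1,V_2,V_3$.

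Put $t_i=\max\{|V_i|-r,0\}\le\eps''n$. By Lemma~\ref{lem:match} and \eqref{eq:inner}, $V_i$ contains a matching of $t_i$ edges, each with a typical end. Since $n\le3r$, there are integers $m_i$ with sum $n$ and $\min\{|V_i|,r\}\le m_i\le r$.

We claim that $H$ has a proper $3$-coloring with class sizes $m_1,m_2,m_3$. The non-negative integers $r-m_i$ have sum $\sum_C(3\lfloor|C|/2\rfloor-|C|)$, where $C$ runs over the cycles of $H$. So we can write $r-m_i=\sum_Cz_{C,i}$ with integers $z_{C,i}\ge0$ such that $\sum_iz_{C,i}=3\lfloor|C|/2\rfloor-|C|$. The numbers $\lfloor|C|/2\rfloor-z_{C,i}$, for $i=1,2,3$, are non-negative and have sum $|C|$. The complete multipartite graph with these part sizes is hamiltonian by Dirac's theorem. This gives the required coloring of each $C$.

In a proper $3$-coloring of an odd cycle, every color appears on a vertex whose neighbors have different colors, since otherwise that color could be eliminated. Giving such a vertex either of the other colors creates exactly one monochromatic edge. Recolor $t_1+t_2+t_3$ vertices in this way, in different odd cycles, taking them from the classes $j$ with $m_j>|V_j|$ and adding $t_i$ of them to class $i$. We obtain class sizes $|V_1|,|V_2|,|V_3|$, with exactly $t_i$ monochromatic edges of color $i$. Embed these edges on the matchings, and scatter the unused atypical vertices. Lemma~\ref{lem:complete} applies with parameter $\eta/4$. At least a third of each cycle is free, so the embedding is dense.

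\case{Subcase 2.3.} \emph{$q>\eta n$, and $B_0$ contains no independent set of size at least $r-\eps'n$.}

Let $A=\{v:d_{A_0}(v)<n/100\}$ and $B=V\setminus A$. Call a vertex \emph{typical} if it has at most $\eps n$ non-neighbors on the other side. Lemma~\ref{lem:sparse} gives the following.
\begin{itemize}
\item $|A\triangle A_0|\le20\sqrt\gamma n$, and at most $\eps n$ vertices are atypical.
\item Every $a\in A$ has $\nd_B(a)\le n/50$.
\item Every atypical $b\in B$ has $d_B(b)\ge q-2\eps n$ and $d_A(b)\ge n/100-\eps n$.
\end{itemize}
Write $|A|=r+t$ and $p=r-q\ge1$.

If $t>0$, choose a matching of $t$ edges in $A$, by Lemma~\ref{lem:match} and \eqref{eq:inner}. Whatever the sign of $t$, match every atypical vertex of $B$ to a typical neighbor in $B$. The ends of each of these at most $2\eps n$ edges have at least $n/200$ typical common neighbors on the other side. So we can greedily extend the edges to disjoint copies of the shortest odd cycles of $H$, using typical vertices alternately from the two sides. At least $\eta n/2$ odd cycles of $H$ have length at most $2/\eta$, so this uses at most $4\eps n/\eta$ vertices.

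The embedded cycles have a standard coloring. Extend it to $H$, giving all further monochromatic edges color $B$. If $t\ge0$, exactly $|A|$ vertices have color $A$. If $t=-s<0$, we recolor $s$ vertices from $A$ to $B$, as follows.

Suppose that $p\le\eps'n/2$. By Lemma~\ref{lem:basic}(iii), $H$ has at least $n/4$ triangles. Every set $U\subseteq B_0$ with $|B_0\setminus U|\le\eps'n/4$ contains a triangle. Indeed, either $U$ is a clique, or it has a high vertex, whose at least $q-\eps'n/4\ge r-\eps'n$ neighbors in $U$ are not independent. So we can embed $s$ more triangles of $H$ inside $B$, and we recolor them accordingly.

Suppose that $p>\eps'n/2$. In the unembedded cycles of length at least $4$, recolor $s$ vertices of color $A$ at pairwise distance at least $5$. Lemma~\ref{lem:basic}(iii) shows that there is room for this. Each recolored vertex lies in a component of color $B$ that is a path on three or four vertices. We embed these paths greedily in $B$. This is possible because, among the unused vertices of $B$, either half are low and form a clique, or half are high and have at least $\eta n/2$ unused neighbors in $B$.

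For either sign of $t$, let $B'$ be the set of vertices of $B$ that are still unused. They are all typical, and $|B'\triangle B_0|\le z$, where $z=\eps'n/10$. The unembedded vertices of color $B$ induce $q'\le q$ disjoint edges and $p'$ isolated vertices, with $2q'+p'=|B'|$. We have $p'\ge1$. Indeed, if $p\le\eps'n/2$, then only triangles have been embedded and $p'=p$; otherwise $p'\ge p-10\eps n/\eta$.

\begin{claim}\label{cl:tutte}
$G[B']$ has a matching of $q'$ edges.
\end{claim}

\begin{proof}
Suppose that a maximum matching has $\nu<q'$ edges. It misses at least $p'+2\ge3$ vertices. By the Tutte--Berge formula there is $S\subseteq B'$ such that $G[B']-S$ has components $D_1,\dots,D_h$, all of odd order, with $h\ge3$ and $2\nu=2|S|+\sum_i(|D_i|-1)$. Let $|D_1|\le\dots\le|D_h|$. Applying \eqref{eq:inner} to $B'$, a vertex of $D_1$ and a vertex of $D_2$, we get
\[
2(q-z)-1\le2|S|+(|D_1|-1)+(|D_2|-1)=2\nu-\sum_{i\ge3}(|D_i|-1).
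\]
Hence $\sum_{i\ge3}(|D_i|-1)\le2z$, and so $\sum_i(|D_i|-1)\le6z$. Since $|S|\le q$, we have $h\ge|B'|-q-6z\ge r-7z$. One vertex from each component gives an independent set with at least $r-8z$ vertices in $B_0$, a contradiction.
\end{proof}

By Claim~\ref{cl:tutte} we can embed all remaining vertices of color $B$. Apply Lemma~\ref{lem:complete} with parameter $1/4$, the unused vertices of $A$ being the only free set. In each cycle longer than $2/\eta$, at least a fifth of the vertices are free, so the embedding is dense. This completes Case~2.

\bigskip
\case{Case 3.} \emph{Neither Case 1 nor Case 2 holds.}

\medskip
Now $\delta(G)\ge\gamma n/2$, and
\begin{equation}\label{eq:densesets}
\text{every set of at least $r-\gamma n/2$ vertices spans at least $\gamma n^2/2$ edges.}
\end{equation}
Until $\mu$ is chosen below, the positive constants hidden in $\Omega(\cdot)$ depend only on $\gamma$, and on the constants hidden in the hypothesis of the statement concerned.

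\begin{claim}\label{cl:rich}
Every set $S$ of $\Omega(n)$ vertices contains $\Omega(n^2)$ pairs $(x,y)$ such that $N(x)\cap N(y)$ spans $\Omega(n^2)$ edges.
\end{claim}

\begin{proof}
If half of the vertices of $S$ are low, use the clique that they form. Otherwise, for an edge $e$, let $f(e)$ be the number of $x\in S$ adjacent to both ends of $e$. The neighborhood of a high vertex spans at least $\gamma n^2$ edges, so $\sum_ef(e)=\Omega(n^3)$. Therefore $\sum_{x,y\in S}e(N(x)\cap N(y))=\sum_ef(e)^2=\Omega(n^4)$. Each term on the left is at most $n^2$, and the claim follows.
\end{proof}

For a pair as in Claim~\ref{cl:rich}, the set $N(x)\cap N(y)$ contains a subgraph of minimum degree $\Omega(n)$. So $x$ and $y$ are joined by $\Omega(n^{i-1})$ walks of length $i$, for each $i\ge2$ that is bounded in terms of $\gamma$. Put $L=\lceil16/\gamma^2\rceil+3$.

\begin{claim}\label{cl:walk}
Any two vertices $u,v$, possibly equal, are joined by $\Omega(n^{L-1})$ walks of length $L$.
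\end{claim}

\begin{proof}
Let $Y_1=N(v)$, and obtain $Y_{i+1}$ from $Y_i$ by adding all vertices with at least $\gamma^2n/16$ neighbors in $Y_i$. If $|Y_i|\le(1-\gamma/4)n$, then $e(Y_i,V\setminus Y_i)\ge\gamma^2n^2/8$, so at least $\gamma^2n/16$ vertices are added. Hence $|Y_{L-3}|>(1-\gamma/4)n$. By induction on $i$ and the pigeonhole principle, each vertex of $Y_i$ is joined to $v$ by $\Omega(n^{j-1})$ walks of length $j$, for some $j\le i$.

The vertex $u$ has at least $\gamma n/4$ neighbors in $Y_{L-3}$. A set $S$ of $\Omega(n)$ of them share the same $j$. Go from $u$ to $x$, then to $y$ in $L-1-j\ge2$ steps, and then to $v$ in $j$ steps, where $(x,y)$ is one of the pairs in $S$ given by Claim~\ref{cl:rich}. This yields $\Omega(n^{L-1})$ walks.
\end{proof}

We say that $H$ is \emph{nearly triangular} if $r-q\le\gamma n/4$. In that case $H$ has at least $n/4$ triangles. Otherwise, at least $\gamma n/2$ vertices of $H$ lie in longer cycles. For $\mu>0$, a \emph{slot} is a pair $(x,y)$ of distinct vertices such that
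\begin{itemize}
\item $xy\in E(G)$, if $H$ is nearly triangular;
\item $N(x)\cap N(y)$ spans at least $\mu n^2$ edges, otherwise.
\end{itemize}

\begin{claim}\label{cl:chain}
If $\mu\ll\gamma$, then for any vertices $w_0,w_L$ there are $\Omega(n^{L-1})$ sequences $w_1,\dots,w_{L-1}$ such that $N(w_{i-1})\cap N(w_i)$ contains $\Omega(n^2)$ slots for all $1\le i\le L$.
\end{claim}

\begin{proof}
Suppose that $H$ is nearly triangular. Choose high vertices $w_1,\dots,w_{L-1}$, with $w_1$ non-adjacent to $w_0$ if $w_0$ is low, and $w_{L-1}$ non-adjacent to $w_L$ if $w_L$ is low. There are at least $r$ choices for each of them. Consecutive vertices have at least $q$ common neighbors by Lemma~\ref{lem:basic}(ii), so \eqref{eq:densesets} applies.

Otherwise, Claim~\ref{cl:walk} and the minimum degree give at least $\nu n^{2L-1}$ walks of length $2L$ from $w_0$ to $w_L$, for some $\nu=\nu(\gamma)>0$. Let $w_i$ be the vertex reached after $2i$ steps. The walks in which some $w_{i-1},w_i$ have fewer than $\nu n/(2L)$ common neighbors number at most $\nu n^{2L-1}/2$. The other walks give at least $\nu n^{L-1}/2$ sequences, and we apply Claim~\ref{cl:rich} to their common neighborhoods.
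\end{proof}

Now fix constants, with $K$ and $M$ integers, such that
\[
1/M\ll1/K\ll\beta_2\ll\zeta\ll\beta_1\ll\rho\ll\mu\ll\gamma .
\]
Let $\beta=\beta_1$ if $q\le\zeta n$, and let $\beta=\beta_2$ otherwise.

For a vertex $v$, put $X_1(v)=N(v)$ and
\[
X_{j+1}(v)=\{u:|N(u)\cap X_j(v)|\ge\mu n\}.
\]
If $u\in X_j(v)$, then we can build a walk of length $j$ from $u$ to $v$ one vertex at a time. Each inner vertex may be chosen arbitrarily from a set $N(u')\cap X_{j'}(v)$ of size at least $\mu n$, where $u'$ is the preceding vertex. We have the following two facts.
\begin{enumerate}[(X1)]
\item $X_j(v)=V$ for all $j\ge L$.
\item If $N(u)\cap N(v)$ spans at least $\mu n^2$ edges, then $u\in X_j(v)$ for all $j\ge2$. In particular, $v\in X_j(v)$ for every high vertex $v$ and all $j\ge2$.
\end{enumerate}
For (X1), induction shows that a vertex outside $X_j(v)$ is joined to $v$ by at most $(j-1)\mu n^{j-1}$ walks of length $j$. So Claim~\ref{cl:walk} gives the case $j=L$, and the minimum degree gives the rest. For (X2), take a subgraph of minimum degree at least $\mu n$ in $N(u)\cap N(v)$. By induction it lies in $X_j(v)$ for all $j\ge1$.

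The \emph{targets} are the set of high vertices, the neighborhoods $N(v)$, and those sets $N(u)\cap X_j(v)$ with $j\le n$ that have size at least $\mu n$. There are at most $2n^3$ targets, and each has size at least $\mu n$.

A \emph{chain} is a sequence of disjoint cherries $x_1w_1y_1,\dots,x_Lw_Ly_L$ such that every $(x_i,y_i)$ is a slot and $w_{i-1}$ is adjacent to $x_i$ and $y_i$ for $i\ge2$. It \emph{serves} $(u,T)$ if $u$ is adjacent to $x_1$ and $y_1$, and $w_L\in T$. In this case, for $u$ outside the chain, we can replace the centers $w_1,\dots,w_L$ by $u,w_1,\dots,w_{L-1}$. This takes in $u$ and releases a vertex of $T$. The idea is akin to the reachability method of Lo and Markstr\"om \cite{LM}.

\begin{claim}\label{cl:sample}
There is a family $\mathcal F$ of at most $\beta n$ disjoint chains such that, for every vertex $u$ and every target $T$, at least $\rho\beta n$ of them serve $(u,T)$.
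\end{claim}

\begin{proof}
Apply Claim~\ref{cl:chain} with $w_0=u$ and with each $w_L\in T$. Only $O(n^{3L-1})$ sequences of $3L$ vertices contain a repetition, so at least $3\rho n^{3L}$ chains serve $(u,T)$. Choose $\lfloor\beta n\rfloor$ sequences of $3L$ vertices uniformly and independently. By Chernoff's bound, with probability $1-o(1)$, every $(u,T)$ is served by at least $2\rho\beta n$ of them. With probability at least $1/2$, at most $18L^2\beta^2n$ pairs of them intersect. Fix an outcome with both properties. Delete the sequences that are not chains, and one member of each intersecting pair.
\end{proof}

We now embed $H$ in four steps.

\case{Step 1: setting vertices aside.}
From each cycle of length $\ell\ge K$, delete $\lfloor\ell/K\rfloor$ evenly spaced paths of $2L+1$ vertices, which we call \emph{gaps}. The paths that remain have between $K/2$ and $2K$ vertices. If $q\le\zeta n$, treat every other odd cycle as follows: delete it entirely if its length is at most $4L$, and otherwise delete a path of $2L+1$ vertices from it. In total we delete at most $\beta^2n$ vertices. The remaining graph $H'$ has components of order at most $2K$, and it is bipartite if $q\le\zeta n$.

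\case{Step 2: using the chains.}
We embed a union $H_1$ of components of $H'$, with $|H_1|\le\sqrt\beta n$, so that every cherry of every chain in $\mathcal F$ is the image of a cherry of $H_1$. If $H$ is nearly triangular, use one triangle for each cherry.

Otherwise, the components of $H'$ of order at least $4$ contain at least $\gamma n/3$ vertices. Such a component of order $h$ has room for $\max\{1,\lfloor h/(L+2)\rfloor\}\ge h/(2L+4)$ cherries at pairwise distance at least $L$. Fill these components one after another until all cherries are placed. This uses components of total order at most $(2L+4)L\beta n+2K\le\sqrt\beta n$. Embed their other vertices greedily, using (X1) between different cherries, (X2) in a cycle with only one cherry, and the minimum degree at the ends of a path.

\case{Step 3: embedding almost everything.}
Let $G'$ be the graph induced by the unused vertices, and let $H_2=H'-V(H_1)$. The components of $H_2$ have at most $4K$ isomorphism types. If a type occurs $N$ times, put $2\lfloor NM/n\rfloor$ copies of it into a graph $F$. Then $|F|\le2M$, and $H_2$ contains $\lfloor n/(2M)\rfloor$ disjoint copies of $F$, each a union of components. They cover all but at most $8K^2(n/M+2M)\le\beta^2n$ vertices of $H_2$.

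Color $F$ properly, using the third color exactly once on each odd cycle and nowhere else. Every type occurs an even number of times in $F$, so we can make the first two classes of equal size $\lambda|F|$, where $\lambda\ge1/3$. If $q\le\zeta n$, then $\lambda=1/2$. Otherwise, the copies of $F$ contain all but at most $2\sqrt\beta n$ of the vertices of $H$, and all but at most $2\sqrt\beta n$ of its odd cycles. In both cases $|\lambda-r/n|\le2\sqrt\beta$.

Put $\theta=10\sqrt\beta$. If $q>\zeta n$, then $\lambda\le1/2-\sqrt\theta$, because $\beta=\beta_2\ll\zeta$. Vertices of degree less than $(1-\lambda-\theta)|G'|$ in $G'$ are low in $G$, so they form a clique. By \eqref{eq:densesets}, Lemma~\ref{lem:tile} applies to $G'$ and $F$, with $\gamma/4$ in place of $\gamma$ and with $\xi=\beta^2$. Note that there are only boundedly many possibilities for $F$. Thus we can embed components of $H_2$ in $G'$ so that at most $2\beta^2n$ vertices of $H$ remain unembedded. The same number of vertices of $G$ remain unused.

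\case{Step 4: absorbing.}
We embed the remaining vertices one at a time. To embed a vertex in a target $T$, take an unused vertex $u$ and a chain of $\mathcal F$ that serves $(u,T)$ and has not been used in this step. Shift its centers, and assign the released vertex to the new vertex of $H$. At least $\rho\beta n-2\beta^2n\ge\rho\beta n/2$ suitable chains are always available. Both $H$-neighbors of a center lie in $H_1$ and keep their images, so the shifts preserve the partial embedding.

First embed the middle vertices of the gaps. None of these has an embedded neighbor. Suppose that $h$ middle vertices of the current cycle already have images $v_1,\dots,v_h$, and fix an unused vertex $u$. For each $i$, at least $\rho\beta n/2$ available chains serve $(u,N(v_i))$. Since $|\mathcal F|\le\beta n$, some available chain takes in $u$ and releases a vertex adjacent to at least $\rho h/2$ of the $v_i$. We use that chain; if $h=0$, we use any target. The middle vertices of a cycle of length $\ell\ge2K$ then span at least
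\[
\frac\rho2\binom{\lfloor\ell/K\rfloor}{2}\ge\frac{\rho\ell^2}{32K^2}\ge\alpha\ell^2
\]
edges, and their images do not change afterwards.

Each component of the unembedded part of $H$ is now either a whole cycle, or a path of at least $L$ vertices whose outside neighbors are embedded. We embed each path vertex by vertex, using (X1). For each cycle, we embed one vertex on a high vertex and continue using (X2). All the sets from which vertices have to be chosen are targets. The result is a dense embedding of $H$.

This completes Case~3 and the proof of Theorem~\ref{thm:main}. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}.}
Write $n$ as a sum of $k$ integers $n_i\ge n/k-2$, at most one of which is odd. If $C$ is large in terms of $n_0$ and $\alpha$, then $n\ge n_0$, $n_i\ge3$ and $\alpha n_i^2-n_i\ge c$. Apply Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:rem}

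Theorem~\ref{thm:main} gives the exact degree sum condition for every partition into cycles of prescribed lengths, but only for large graphs. Our $n_0$ is very large, because Lemma~\ref{lem:tile} relies on the regularity lemma. We do not know whether the assertion about lengths holds for all $n$. If it does, then Conjecture~\ref{conj} follows in full.

The number of chords in Theorem~\ref{thm:main} has the right order of magnitude, since a cycle of length $\ell$ in $K_{n/2,n/2}$ has exactly $\ell^2/4-\ell$ chords. As noted in \cite{CJY}, the same graphs show that the order condition in Corollary~\ref{cor} cannot be smaller than about $2k\sqrt c$. It would be interesting to know whether, under the hypothesis of Theorem~\ref{thm:main}, the cycles can always be chosen so that $C_i$ has $(1/4-o(1))n_i^2$ chords as $n_i\to\infty$.

\end{document}
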